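# Verma module annihilators for quantum supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the annihilator of a strongly typical Verma module over a quantum supergroup of basic classical type is generated by central elements. This is never the case for an atypical Verma module. We also prove that the ad-finite part becomes free over the centre after localization at a strongly typical central character.

## 1. Introduction

### 1.1.

Two classical theorems describe the enveloping algebra of a complex semisimple Lie algebra over its centre. By Kostant's theorem [Ko], it is the tensor product of the centre and an ad-stable subspace. By Duflo's theorem ([Di], 8.4.3), the annihilator of every Verma module is generated by central elements. Joseph and Letzter carried both theorems over to quantum groups [JL1], [JL2], where the natural algebra to consider is the ad-finite part. For basic classical Lie superalgebras, Gorelik [G] proved Duflo's theorem for strongly typical weights, together with a localized form of Kostant's theorem.

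Less is known for quantum supergroups. Their centres are described in [BY], [LWY]. To our knowledge, Verma module annihilators have been determined only for $\mathfrak{osp}(1,2l)$, by Lanzmann [La], who used a correspondence with the quantum group of $\mathfrak{so}(2l+1)$. In this paper we treat

$$\mathfrak g=\mathfrak{gl}(m,n),\quad \mathfrak{sl}(m,n)\ (m\ne n),\quad \mathfrak{osp}(m,2n),\quad D(2,1,\alpha),\quad F(4),\quad G(3).$$

Let $U=U_q(\mathfrak g)$ be the simply connected quantized enveloping algebra, with $q$ generic or a complex number which is not a root of unity (see 2.2). Let $\mathcal U\subset U$ be its even form, generated by the elements $E_i$, $F_iK_i$, $K_{2\mu}$. Let $\mathcal F$ be the ad-finite part of $\mathcal U$ and $Z$ its centre. The algebra $\mathcal U$ is a localization of $\mathcal F$.

Verma modules $M(\lambda)$ are parametrized by the points $\lambda$ of a torus, the $\rho$-shift being included in the notation. Call $\lambda$ *strongly typical* if $\lambda^\beta\neq1$ for every odd root $\beta$. Call it *atypical* if $\lambda^\beta=1$ for some isotropic root $\beta$.

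**1.1.1. Theorem.** *Set $\mathfrak m:=\operatorname{Ann}_ZM(\lambda)$.*

*(i) If $\lambda$ is strongly typical, then $\operatorname{Ann}_{\mathcal F}M(\lambda)=\mathcal F\mathfrak m$ and $\operatorname{Ann}_{\mathcal U}M(\lambda)=\mathcal U\mathfrak m$.*

*(ii) If $\lambda$ is atypical, then both equalities fail.*

Outside the types $B(m,n)$ and $G(3)$ all odd roots are isotropic, so the theorem gives a necessary and sufficient condition.

**1.1.2.** The plan of the proof comes from [G]. To a finite dimensional module $P$ one attaches Parthasarathy–Ranga Rao–Varadarajan (PRV) determinants, built from the Harish-Chandra projections of homomorphisms $P\to\mathcal F$. Joseph and Letzter compute these determinants. Gorelik observed that one non-vanishing determinant at the given point is enough. Indeed, the coefficients in Cramer's rule are Weyl group invariant, and they become central after multiplication by the square of her ghost element.

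In [G] the non-vanishing is deduced from the theory of the even part $\mathfrak g_0$. This step has no direct quantum analogue in type II. There, no system of simple roots of $\mathfrak g$ contains all the simple roots of $\mathfrak g_0$, and there is no standard embedding of $U_q(\mathfrak g_0)$ into $U$.

We use traces instead. Taking the trace of a homomorphism $P\to\mathcal F$ on a finite dimensional module of highest weight $\mu$ produces a new homomorphism. By Kac's character formula, its Harish-Chandra projection is a finite sum of exponentials in $\mu$. We isolate one extreme exponential and find that its coefficient is governed by $\prod_{\beta\in\Delta_1^+}(1-\lambda^{\beta})$. This product plays the part of the ghost element. The same traces allow us to pass between Verma modules with the same central character.

Trace functions of this kind, and their Weyl group symmetry, were studied for ordinary quantum groups by Etingof and Varchenko [EV1], [EV2]; see also [Ba]. The recursion (8) below is a form of the equation of [ABRR].

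### 1.2.

Denote by $\mathrm{Fin}$ the category of locally finite weight $U$-modules whose weights lie in the root lattice and determine the parity. Let $E(V)$ be the injective envelope of $V$ in $\mathrm{Fin}$, and let $V|_0$ be the zero weight space. The non-vanishing of PRV determinants also gives a separation theorem.

**1.2.1. Theorem.** *Let $\lambda$ be strongly typical and $\mathfrak m=\operatorname{Ann}_ZM(\lambda)$. The localization $\mathcal F_{\mathfrak m}$ contains an ad-submodule $H$ such that multiplication $H\otimes Z_{\mathfrak m}\to\mathcal F_{\mathfrak m}$ is bijective. One has*

$$H\cong\mathcal F/\mathcal F\mathfrak m\cong\bigoplus_V E(V)^{\oplus\dim V|_0},$$

*where $V$ runs over the simple objects of $\mathrm{Fin}$.*

We leave two questions open. For $B(m,n)$ and $G(3)$ we say nothing about weights which are neither strongly typical nor atypical. We also do not study annihilators in the finite extension $U\supset\mathcal U$.

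### 1.3. Content of the paper

Section 2 fixes notation and lists the known facts that we use. In Section 3 we study traces on Verma modules. In Section 4 we prove the non-vanishing of PRV determinants. Theorem 1.1.1 is proved in Section 5 and Theorem 1.2.1 in Section 6. The Appendix contains an interpolation lemma on the torus.

## 2. Preliminaries

Modules are $\mathbb Z_2$-graded, homomorphisms are even, and the sign rule is understood in tensor products. The weight space of weight $\nu$ in $N$ is written $N|_\nu$.

### 2.1. Root data

Fix a Cartan subalgebra $\mathfrak h$, a non-degenerate invariant form on $\mathfrak h^*$, and the distinguished system of simple roots $\{\alpha_i\}$. Exactly one $\alpha_i$ is odd.

Let $\Delta_0^+,\Delta_1^+$ be the sets of even and odd positive roots. Let $\pi_0$ be the set of simple roots of $\mathfrak g_0$, and $W$ its Weyl group. Write $Q$ for the root lattice and $Q^+$ for the monoid generated by the $\alpha_i$. Let $d:Q\to\mathbb Z_2$ be the parity and $\operatorname{ht}$ the height. As usual $\rho=\rho_0-\rho_1$ and $w.\mu=w(\mu+\rho)-\rho$. One has $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

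Fix a lattice $\Lambda\supset Q$, generated by a basis of $\mathfrak h^*$, which the simple coroots of $\mathfrak g_0$ map onto $\mathbb Z^{\pi_0}$. If $\mathfrak g_0$ is semisimple, $\Lambda$ is its weight lattice. For $\mathfrak{gl}(m,n)$ one may take $\mathbb Z^{m+n}$. Let $C^+\subset\Lambda\otimes\mathbb R$ be the closed convex cone generated by the $\alpha_i$; it contains no line.

### 2.2. The parameter and the torus

We work over a field $\mathbb K$ in one of two settings.

(a) $\mathbb K$ is an algebraically closed field containing $\mathbb C((h))$, and $q^a:=e^{ha}$.

(b) The form takes values in $\frac1{N_0}\mathbb Z$ on $\Lambda$, $\mathbb K=\mathbb C$, and $q^a:=v^{N_0a}$, where $v\in\mathbb C^\times$ is not a root of unity.

In both cases $a\mapsto q^a$ is injective.

**2.2.1.** Set $T:=\operatorname{Hom}(\Lambda,\mathbb K^\times)$, and write $\lambda^\nu$ for the value of $\lambda\in T$ at $\nu$. The group $W$ acts on $T$ by $(w\lambda)^{w\nu}=\lambda^\nu$. For $\mu\in\Lambda+\mathbb Z\rho$ define $[\mu]\in T$ by $[\mu]^\nu=q^{2(\mu,\nu)}$. The map $\mu\mapsto[\mu]$ is an injective $W$-equivariant homomorphism.

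We partially order $T$ by setting $\lambda\le\lambda[\eta]$ for $\eta\in\Lambda\cap C^+$. Call $\lambda$ *minimal* if it is minimal in its orbit $W\lambda$. Every orbit contains a minimal point.

We use $x$ and $y$ as variables on two copies of $T$. The *exponents* of a Laurent polynomial $\sum c_\nu y^\nu$ are the $\nu$ with $c_\nu\neq0$. Set

$$D_0:=\prod_{\alpha\in\Delta_0^+}(1-x^{-\alpha}),\qquad D_1:=\prod_{\beta\in\Delta_1^+}(1-x^{-\beta}).$$

The set of strongly typical points is $\{D_1\ne0\}$. It is stable under $W$ and under inversion.

**2.2.2.** Call $\Gamma\subset\Lambda$ *deep* if, for some $N$, it contains all $\mu\in\Lambda$ which satisfy $\langle\mu,\alpha^\vee\rangle\ge N$ for $\alpha\in\pi_0$ and lie outside a fixed finite union of affine hyperplanes.

Deep sets are non-empty. Their translates and finite intersections are deep. Hence a deep set contains a translate of every finite subset of $\Lambda$.

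It follows that distinct characters of $\Lambda$, with values in any field, remain linearly independent on a deep set. In particular, the points $[\mu+\rho]$, $\mu\in\Gamma$, are Zariski dense in $T$.

### 2.3. The quantum supergroup

The Hopf superalgebra $U$ is generated by $E_i,F_i$, of parity $d(\alpha_i)$, and by the group algebra $U^0$ of $\Lambda$, with basis $K_\mu$. Writing $K_i=K_{\alpha_i}$, one has

$$K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\quad K_\mu F_iK_{-\mu}=q^{-(\mu,\alpha_i)}F_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},$$

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

The remaining relations, those of the subalgebras $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$, are given by the radical of the standard Hopf pairing [Y]. We use the following two facts.

**2.3.1.** Multiplication gives $U\cong U^-\otimes U^0\otimes U^+$, and the weight spaces of $U^\pm$ have the same dimensions as those of $U(\mathfrak n^\pm)$. See [Y], and [He], [AAY] for the setting (b). In particular,

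$$\sum_{\eta\in Q^+}(-1)^{d(\eta)}\dim U^-|_{-\eta}\;x^{-\eta}=D_1/D_0 .$$

**2.3.2.** The pairing gives a quasi-$R$-matrix $\Theta=\sum_{\eta\in Q^+}\Theta_\eta$, with $\Theta_0=1\otimes 1$ and $\Theta_\eta\in U^-|_{-\eta}\otimes U^+|_\eta$. Let $\mathbf q$ act on a tensor product of vectors of weights $\nu,\nu'$ by $q^{(\nu,\nu')}$. Then the flip followed by $\Theta\mathbf q^{-1}$ is a braiding.

The Casimir operator $\Omega$ is obtained from $(S\otimes1)\Theta$ by multiplying the two factors, where $S$ is the antipode. It satisfies $\Omega F_i=F_iK_i\Omega K_i$ on highest weight modules. See [Y] and [Lu], 4.1, 6.1, 32.1.

### 2.4. The even form

Set $f_i:=F_iK_i$ and let $\mathcal U^-$ be the algebra generated by the $f_i$. Let $R$ be the span of the $K_{2\nu}$. We identify $R$ with $\mathbb K[T]$ by $y^\nu:=q^{2(\rho,\nu)}K_{2\nu}$. One has

$$E_if_j=(-1)^{d(\alpha_i)d(\alpha_j)}q^{-(\alpha_i,\alpha_j)}f_jE_i+\delta_{ij}\frac{K_i^2-1}{q-q^{-1}}. \tag{1}$$

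So $\mathcal U:=\mathcal U^-RU^+\cong\mathcal U^-\otimes R\otimes U^+$ is a subalgebra. Let $\mathcal P:\mathcal U\to R$ be the projection defined by this decomposition. It is multiplicative on $\mathcal U|_0$.

For $u\in\mathcal U|_\xi$ and $\epsilon=(-1)^{d(\alpha_i)d(\xi)}$, the adjoint action is

$$(\operatorname{ad}E_i)u=E_iu-\epsilon q^{(\alpha_i,\xi)}uE_i,\qquad(\operatorname{ad}F_i)u=q^{-(\alpha_i,\xi)}f_iu-\epsilon uf_i. \tag{2}$$

Ideals of $\mathcal U$ are graded by weight, so by (2) they are ad-stable. The ad-finite elements of $\mathcal U$ form a subalgebra $\mathcal F$, which belongs to $\mathrm{Fin}$. The ad-invariants form the centre $Z$.

### 2.5. Verma modules

Let $\mathcal M:=\mathcal U/\sum_i\mathcal UE_i\cong\mathcal U^-\otimes R$ be the universal Verma module, with generator $\mathbf v$. It is a $(\mathcal U,R)$-bimodule. For $\lambda\in T$, let $M(\lambda)$ be its specialization at $y=\lambda$.

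When necessary we regard $M(\lambda)$ as a $U$-module, by extending the highest weight to $U^0$. The usual Verma module of highest weight $\mu\in\Lambda$ is $M([\mu+\rho])$. We say that the vectors of $\mathcal U^-|_{-\eta}\mathbf vR$ have *depth* $\eta$.

**2.5.1.** Since $S(F_i)=-f_i$, one can write

$$\Omega=1+\sum_kf^{(k)}e^{(k)},\qquad f^{(k)}\in\mathcal U^-|_{-\xi_k},\quad e^{(k)}\in U^+|_{\xi_k},\quad \xi_k\in Q^+\setminus\{0\}.$$

Induction on $\eta$, using 2.3.2, gives

$$\Omega m=m\cdot q^{-(\eta,\eta)}y^\eta\qquad\text{for }m\in\mathcal M\text{ of depth }\eta. \tag{3}$$

Call $\lambda$ *$N$-generic* if $\lambda^\eta\ne q^{(\eta,\eta)}$ for all $\eta\in Q^+$ with $0<\operatorname{ht}\eta\le N$. The set of $\mu$ for which $[\mu+\rho]$ is $N$-generic is deep.

Let $\lambda$ be $N$-generic. By (3), no quotient of $M(\lambda)$ has a singular vector of depth $\eta$ with $0<\operatorname{ht}\eta\le N$. In these depths, therefore, $M(\lambda)$, its simple quotient and the dual Verma module coincide. The pairing of $U^+|_\eta$ with the vectors of depth $\eta$ is then perfect.

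**2.5.2.** The module $\mathcal M$ is faithful. Indeed, write $0\neq u=\sum u_ke_k$, with $0\ne u_k\in\mathcal U^-R$ and with $e_k\in U^+$ homogeneous and linearly independent. Let the weight $\eta$ of $e_1$ be minimal. For $\lambda$ in a dense open set, 2.5.1 gives $m\in M(\lambda)$ of depth $\eta$ with $e_km=\delta_{k1}\mathbf v$. Then $um=u_1\mathbf v$, which is non-zero for general $\lambda$.

### 2.6. Finite dimensional modules

There is a deep set $\Gamma_0$ with the following property. For each $\mu\in\Gamma_0$ there is a finite dimensional $U$-module $V(\mu)$, generated by an even highest vector of weight $\mu$, such that

$$\operatorname{ch}V(\mu)=\operatorname{ch}U^-\cdot\sum_{w\in W}\operatorname{sn}(w)x^{w.\mu}. \tag{4}$$

This character is $W$-invariant.

Indeed, for $\mu$ in a deep set the simple $\mathfrak g$-module of highest weight $\mu$ is finite dimensional and typical ([K1], Theorem 8), and (4) is Kac's formula [K2]. In the setting (a), this module deforms to a highest weight $U$-module with the same character; see [Ge], and [Zh] for $\mathfrak{gl}(m,n)$.

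In the setting (b), start from the generic simple module over $\mathbb C(v)$. Take the lattice spanned by the vectors $F_{i_1}\cdots F_{i_k}\mathbf v$ over the local ring at the given value of $v$, and reduce it modulo the maximal ideal. By 2.3.1 the rank of the Hopf pairing does not drop at this value. So the relations of $U^\pm$ are specializations of the generic ones, and the reduction is a $U$-module. We will not need $V(\mu)$ to be simple.

### 2.7. The Drinfeld map

The following construction goes back to [Dr]. Let $V$ be a finite dimensional module with weights in $\Lambda$. The inverse of the double braiding is given by

$$L_V:=\mathbf q\,\Theta_{21}^{-1}\,\mathbf q\,\Theta^{-1}\in\operatorname{End}V\otimes U,$$

where $\mathbf q$ acts on $V|_\nu\otimes U$ as $1\otimes K_\nu$. It commutes with the diagonal action of $U$.

Expanding the product shows that $L_V$ sends $V|_\nu\otimes1$ into

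$$\sum_{\eta,\xi\in Q^+}V|_{\nu-\eta+\xi}\otimes\mathcal U^-|_{-\xi}\,K_{2(\nu-\eta)}\,U^+|_\eta .$$

The term with $\eta=\xi=0$ is $\operatorname{id}\otimes K_{2\nu}$. In particular, the entries of $L_V$ lie in $\mathcal U$.

Now let $V=X^*$. The functional $\phi\mapsto\operatorname{str}(\phi K_{-2\rho})$ on $\operatorname{End}X=X\otimes X^*$ is invariant. Applying $1\otimes L_{X^*}$ and then this functional gives a homomorphism of ad-modules $t_X:\operatorname{End}X\to\mathcal U$. Its image is the span of the entries of $L_{X^*}$, so these entries lie in $\mathcal F$. For even $\phi$ of weight zero the above expansion gives

$$\mathcal P(t_X(\phi))=\sum_\nu\operatorname{str}(\phi;X|_\nu)\,y^{-\nu}. \tag{5}$$

**2.7.1. Lemma.** *For every $u\in\mathcal U$ there is $\mu\in\Lambda$ such that $uK_{-2\mu}\in\mathcal F$.*

*Proof.* For $\mu\in\Gamma_0$, the diagonal entry of $L_{V(\mu)^*}$ at the lowest weight vector is $K_{-2\mu}$. So $K_{-2\mu}\in\mathcal F$. If moreover $(\mu,\alpha_i)\ne0$, then (2) gives $E_iK_{-2\mu},\,f_iK_{-2\mu}\in\mathcal F$.

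The union of the spaces $\mathcal FK_{2\mu}$, over the monoid generated by $\Gamma_0$, is a subalgebra. It contains $E_i$ and $f_i$. It contains $R$ because $\Gamma_0-\Gamma_0=\Lambda$. ∎

## 3. Trace functions

In this section we study the traces of elements of $\mathcal U|_0$ on Verma modules and on the modules $V(\mu)$.

### 3.1.

An element $u\in\mathcal U|_0$ acts on the free $R$-module $\mathcal M_\eta$ of vectors of depth $\eta$. Set

$$\tau(u):=\sum_{\eta\in Q^+}(-1)^{d(\eta)}\operatorname{tr}(u;\mathcal M_\eta)\,x^{-\eta}.$$

This is a power series in the $x^{-\alpha_i}$ with coefficients in $R$. Its constant term is $\mathcal P(u)$.

**3.1.1. Lemma.** *One has $\tau(u)=\sum_\nu y^\nu g_\nu(x)$, where the sum is finite and each $g_\nu$ is the expansion of a rational function.*

*Proof.* It suffices to treat $u=fK_{2\nu}e$, where $f$ and $e$ are monomials of weights $-\eta$ and $\eta$. We use induction on $\operatorname{ht}\eta$. For $\eta=0$ the assertion follows from 2.3.1.

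For $\eta\ne0$, cyclicity of the trace gives $\tau(u)=(-1)^{d(\eta)}x^{-\eta}\tau(efK_{2\nu})$. By (1), $efK_{2\nu}=cu+u'$, where $c$ is a scalar and $u'$ is a sum of terms of smaller height. Hence

$$\bigl(1-(-1)^{d(\eta)}cx^{-\eta}\bigr)\,\tau(u)=(-1)^{d(\eta)}x^{-\eta}\tau(u').\qquad∎$$

We write $\tau(u)(\lambda,x)$ for the rational function obtained by setting $y=\lambda$. It is zero if $uM(\lambda)=0$.

### 3.2.

For $\mu\in\Gamma_0$ and $u\in\mathcal U|_0$ set

$$S_\mu(u):=\sum_\xi\operatorname{str}(u;V(\mu)|_\xi)\,x^\xi\in\mathbb K[T].$$

Set $\varepsilon(w):=\operatorname{sn}(w)(-1)^{d(\rho-w\rho)}$. For $w\in W$ and $\nu\in\Lambda$, let $\sigma_{w,\nu}$ be the automorphism $x\mapsto w^{-1}(x[\nu])$ of the variety $T$. These automorphisms are pairwise distinct.

**3.2.1. Lemma.** *With $g_\nu$ as in 3.1.1, one has*

$$\begin{aligned}S_\mu(u)&=\sum_w\varepsilon(w)\,x^{w.\mu}\,\tau(u)\bigl(w[\mu+\rho],x\bigr)\\&=\sum_{w,\nu}\varepsilon(w)\,x^{w\rho-\rho}q^{2(w\rho,\nu)}g_\nu(x)\;\sigma_{w,\nu}(x)^\mu .\end{aligned}\tag{6}$$

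*Proof.* The trace of $u$ on a fixed weight space is additive in short exact sequences. In a highest weight module only finitely many simple subquotients contribute to a given weight, and their multiplicities are determined by the character. So (4) remains true when dimensions of weight spaces are replaced by traces of $u$.

To pass to supertraces, note that $\mu-w\mu$ is a sum of even roots. Hence $d(\mu-w.\mu)=d(\rho-w\rho)$. This gives the first equality. The second is obtained by substitution. ∎

### 3.3.

Let $P\in\mathrm{Fin}$ be finite dimensional, and let $N_P$ be the largest value of $|\operatorname{ht}|$ on its weights. Set

$$\mathcal N(P):=\operatorname{Hom}_U(P,\mathcal F).$$

For $\theta\in\mathcal N(P)$, let $\Psi\theta$ be the map $p\mapsto\mathcal P(\theta(p))$ from $P|_0$ to $R$. We view it as a function on $T$ with values in $(P|_0)^*$. For $z\in Z$ one has $\Psi(z\theta)=\mathcal P(z)\Psi\theta$.

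**3.3.1. Lemma.**

*(i) The map $\Psi$ is injective.*

*(ii) If $\lambda$ is $N_P$-generic and $\Psi\theta(\lambda)=0$, then $\theta(P)M(\lambda)=0$.*

*(iii) Let $\kappa\in\Lambda$, and let $\Pi\subset\kappa-C^+$ be a convex set containing all exponents of $\Psi\theta$. Take $p\in P|_0$ and write $\tau(\theta(p))=\sum y^\nu g_\nu$. Then $g_\nu=0$ for $\nu\notin\Pi$. Moreover $g_\kappa=cD_1/D_0$, where $c$ is the coefficient of $y^\kappa$ in $\mathcal P(\theta(p))$.*

*Proof.* The second formula of (2) gives $\theta(P)\mathcal U^-\subset\mathcal U^-\theta(P)$. More precisely, for $p\in P|_0$ and $f\in\mathcal U^-$,

$$\theta(p)f=f\theta(p)+\sum_jf'_j\,\theta(p_j), \tag{7}$$

where $f'_j\in\mathcal U^-$ and the $p_j$ have weights in $-Q^+\setminus\{0\}$.

Set $\varphi(p):=\theta(p)\mathbf v\in\mathcal M$. For a weight vector $p$, this is zero unless the weight lies in $-Q^+$. On $P|_0$ the map $\varphi$ is $\Psi\theta$. The first formula of (2) gives $e\varphi(p)=\varphi(ep)$ for $e\in U^+$. So for $p$ of weight $-\eta\neq0$, formula (3) yields

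$$\varphi(p)\cdot\bigl(q^{-(\eta,\eta)}y^\eta-1\bigr)=\sum_kf^{(k)}\varphi(e^{(k)}p). \tag{8}$$

Under the assumptions of (ii), induction on $\operatorname{ht}\eta$ shows that $\varphi$ vanishes at $y=\lambda$. Hence $\theta(P)M(\lambda)=0$. In the same way, $\Psi\theta=0$ forces $\theta(P)\mathcal M=0$, and (i) follows from 2.5.2.

For (iii), write $\varphi(p)$ in a basis of $\mathcal U^-$, with coefficients in $R$. Multiplication by $q^{-(\eta,\eta)}y^\eta-1$ adds the segment from $0$ to $\eta$ to the Newton polytope of each non-zero coefficient. By (8) and induction on $\operatorname{ht}\eta$, the exponents of $\varphi(p)$ lie in $\Pi\cap(\Pi-\eta)$ for $p$ of weight $-\eta$. If $\eta\ne0$, this set does not contain $\kappa$.

Now take $p\in P|_0$. By (7), the matrix of $\theta(p)$ on each $\mathcal M_\eta$ has all its exponents in $\Pi$. Its coefficient of $y^\kappa$ is $c$ times the identity matrix. It remains to apply 2.3.1. ∎

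**3.3.2.** For $\theta\in\mathcal N(P)$ and $\mu\in\Gamma_0$, denote by $\theta^{(\mu)}\in\mathcal N(P)$ the composition

$$P\xrightarrow{\ \theta\ }\mathcal F\longrightarrow\operatorname{End}V(\mu)\xrightarrow{\ t_{V(\mu)}\ }\mathcal F.$$

By (5), for $p\in P|_0$ one has

$$\mathcal P\bigl(\theta^{(\mu)}(p)\bigr)(y)=S_\mu\bigl(\theta(p)\bigr)(y^{-1}). \tag{9}$$

## 4. PRV determinants

Throughout this section $P\in\mathrm{Fin}$ is finite dimensional and $r:=\dim P|_0$. Fix a basis of $P|_0$. Given $\theta_1,\dots,\theta_r\in\mathcal N(P)$, let $C$ be the $r\times r$ matrix over $R$ with columns $\Psi\theta_j$. Following [G], we call $C$ a *PRV matrix* and $\det C$ a *PRV determinant*.

### 4.1.

We first construct homomorphisms with a prescribed leading coefficient.

**4.1.1. Lemma.** *Let $0\ne p\in P|_0$. There are $\theta\in\mathcal N(P)$, $\kappa\in\Lambda$ and a $W$-stable polytope $\Pi\subset\kappa-C^+$ such that all exponents of $\Psi\theta$ lie in $\Pi$, and the coefficient of $y^\kappa$ in $\mathcal P(\theta(p))$ is $1$.*

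*Proof.* Choose $\kappa\in\Gamma_0$ such that $[\kappa+\rho]$ is $N_P$-generic. Let $\Pi$ be the convex hull of the weights of $V(\kappa)$. Let $L$ be the simple quotient of $V(\kappa)$, with highest vector $v_\kappa$. Choose a module $P'$ with $(P')^*\cong P$, and $p'\in P'|_0$ with $\langle p,p'\rangle=1$.

Let $M^\vee\supset L$ be the dual Verma module. It is coinduced from $U^-U^0$. By the tensor identity and Frobenius reciprocity, $M^\vee\otimes P'$ has a singular vector $s$ of weight $\kappa$ whose component in $v_\kappa\otimes P'$ is $v_\kappa\otimes p'$. By 2.5.1, $s$ lies in $L\otimes P'$.

We claim that $Us$ is simple. Otherwise it contains a singular vector of weight $\kappa-\eta$ with $\eta\in Q^+\setminus\{0\}$, and $\operatorname{ht}\eta>N_P$ by 2.5.1. Since $L$ is simple, every singular vector of $L\otimes P'$ has a non-zero component in $v_\kappa\otimes P'$. So $-\eta$ is a weight of $P'$, a contradiction.

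Thus $s$ defines a homomorphism $L\to L\otimes P'$. Its dual is a homomorphism $P\otimes X\to X$, where $X=L^*$. Equivalently, we have a homomorphism $\Phi:P\to\operatorname{End}X$, and $\Phi(p)$ acts by $1$ on the even line $X|_{-\kappa}$. By (5), $\theta:=t_X\circ\Phi$ has the required properties. ∎

### 4.2.

The next theorem is the main step.

**4.2.1. Theorem.** *If $\lambda$ is strongly typical and minimal, then some PRV determinant of $P$ does not vanish at $\lambda$.*

*Proof.* We must show that the vectors $\Psi\theta(\lambda)$, $\theta\in\mathcal N(P)$, span $(P|_0)^*$. Suppose that all of them vanish on some $0\ne p\in P|_0$.

Take $\theta,\kappa,\Pi$ as in 4.1.1 and set $t:=\lambda^{-1}$. The point $t$ is maximal in its orbit. By (9), the Laurent polynomial $S_\mu(\theta(p))$ vanishes at $t$ for every $\mu\in\Gamma_0$. By (6) and 3.3.1 (iii),

$$S_\mu(\theta(p))=\sum_{w\in W,\ \nu\in\Pi\cap\Lambda}G_{w,\nu}(x)\,\sigma_{w,\nu}(x)^\mu,\qquad G_{1,\kappa}=q^{2(\rho,\kappa)}\frac{D_1}{D_0},$$

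where the rational functions $G_{w,\nu}$ do not depend on $\mu$.

Assume that $\sigma_{w,\nu}(t)=\sigma_{1,\kappa}(t)$. Then $w^{-1}t=t\,[\kappa-w^{-1}\nu]$. Since $\Pi$ is $W$-stable, $\kappa-w^{-1}\nu\in C^+$. The maximality of $t$ gives $w^{-1}\nu=\kappa$, and therefore $\sigma_{w,\nu}=\sigma_{1,\kappa}\circ w^{-1}$.

Lemma 7.2 now applies. It shows that $D_0G_{1,\kappa}$ vanishes at $t$. So $D_1(t)=0$, contrary to strong typicality. ∎

In particular, $P$ has a non-zero PRV determinant.

### 4.3.

The following statement and the idea of its proof are adapted from [G], 4.4.

**4.3.1. Lemma.** *Let $C$ be the PRV matrix of $\theta_1,\dots,\theta_r$, and assume $\det C\ne0$. For every $\theta\in\mathcal N(P)$, the entries of $a:=C^{-1}\Psi\theta$ are $W$-invariant rational functions.*

*Proof.* Consider the finitely many functions $\tau(\theta(p))$, $\tau(\theta_j(p))$, where $p$ runs over the basis of $P|_0$. Multiply them by a common denominator in $x$. Let $\Xi\subset\Lambda$ be a finite set containing all $x$-exponents of the resulting Laurent polynomials.

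Let $\Gamma$ be the set of $\mu\in\Gamma_0$ such that $[\mu+\rho]$ is $N_P$-generic and the sets $w.\mu+\Xi$, $w\in W$, are pairwise disjoint. This set is deep. Take $\mu\in\Gamma$ such that $\lambda:=[\mu+\rho]$ satisfies $\det C(\lambda)\neq0$, and put

$$\theta':=\theta-\sum_ja_j(\lambda)\theta_j .$$

Then $\Psi\theta'(\lambda)=0$. By 3.3.1 (ii), $\theta'(P)$ annihilates $M(\lambda)$, and hence its quotient $V(\mu)$.

Thus $S_\mu(\theta'(p))=0$ for $p\in P|_0$. After clearing the denominator, the summands in the first line of (6) have disjoint sets of exponents. So each summand is zero. Taking constant terms of the series, we get $\Psi\theta'(w\lambda)=0$, that is,

$$\Psi\theta(w\lambda)=C(w\lambda)\,a(\lambda)\qquad\text{for all }w\in W.$$

These points $\lambda$ are Zariski dense. Hence $a(wy)=a(y)$. ∎

Taking $P$ trivial and $\theta_1=1$, we obtain $\mathcal P(Z)\subset R^W$. So the Verma modules $M(w\lambda)$, $w\in W$, have the same central character.

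### 4.4.

The next lemma replaces multiplication by the square of the ghost element.

**4.4.1. Lemma.** *Let $\lambda$ be strongly typical and $b_0,\dots,b_k\in R^W$. There is $z\in Z$ such that $\mathcal P(z)(\lambda)\ne0$ and $b_j\mathcal P(z)\in\mathcal P(Z)$ for all $j$.*

*Proof.* For $\mu\in\Gamma_0$ set $z_\mu:=t_{V(\mu)}(\operatorname{id})\in Z$. By (5) and (6), $\mathcal P(z_\mu)(y)=S_\mu(1)(y^{-1})$, where

$$S_\mu(1)=\frac{D_1}{D_0}\sum_w\varepsilon(w)x^{w.\mu}.$$

If $b=\sum_\nu c_\nu y^{-\nu}$ is $W$-invariant, this formula gives

$$b\,\mathcal P(z_\mu)=\sum_\nu c_\nu\mathcal P(z_{\mu+\nu}),$$

provided that $\mu+\nu\in\Gamma_0$ whenever $c_\nu\neq0$. So there is a deep set $\Gamma$ such that $b_j\mathcal P(z_\mu)\in\mathcal P(Z)$ for all $j$ and all $\mu\in\Gamma$.

Suppose that $S_\mu(1)$ vanishes at $\lambda^{-1}$ for all $\mu\in\Gamma$. Lemma 7.2, applied to the automorphisms $w\in W$, gives $D_1(\lambda^{-1})=0$. This is a contradiction. ∎

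**4.4.2. Proposition.** *Let $\lambda$ be strongly typical and minimal, and $\mathfrak m=\operatorname{Ann}_ZM(\lambda)$. Let $\theta_1,\dots,\theta_r$ have a PRV matrix $C$ with $\det C(\lambda)\ne0$.*

*(i) The elements $\theta_j$ form a basis of the $Z_{\mathfrak m}$-module $\mathcal N(P)_{\mathfrak m}$.*

*(ii) The map $\theta\mapsto\Psi\theta(\lambda)$ induces an isomorphism $\mathcal N(P)/\mathfrak m\mathcal N(P)\to(P|_0)^*$.*

*Proof.* Take $\theta\in\mathcal N(P)$. The entries $a_j$ of $C^{-1}\Psi\theta$ are regular at $\lambda$. By 4.3.1 they are $W$-invariant, hence regular on $W\lambda$.

Choose a common denominator with no zero on $W\lambda$, and replace it by the product of its $W$-translates. This gives $a_j=b_j/b_0$, with all $b_j\in R^W$ and $b_0(\lambda)\ne0$.

By 4.4.1 we may assume that $b_j=\mathcal P(z_j)$ with $z_j\in Z$. Then $z_0\notin\mathfrak m$, and 3.3.1 (i) gives $z_0\theta=\sum_{j\ge1}z_j\theta_j$. So the $\theta_j$ generate $\mathcal N(P)_{\mathfrak m}$. They are independent because $\det C\neq0$.

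Assertion (ii) follows, since the $\Psi\theta_j(\lambda)$ form a basis of $(P|_0)^*$. ∎

## 5. Annihilation Theorem

In this section we prove Theorem 1.1.1.

### 5.1.

Proposition 4.4.2 concerns a minimal point of the orbit. The following lemma allows us to reach the other points.

**5.1.1. Lemma.** *Let $\lambda\in T$ and $\theta\in\mathcal N(P)$. If $\theta(P)M(\lambda)=0$, then $\Psi\theta(w\lambda)=0$ for all $w\in W$.*

*Proof.* Regard $p\mapsto\tau(\theta(p))$ and $p\mapsto S_\mu(\theta(p))$ as functions with values in $(P|_0)^*$. Denote them by $\tau(y,x)=\sum_\nu y^\nu g_\nu(x)$ and $S_\mu(x)$.

Fix $w\in W$ and a PRV matrix $C$ with $\det C\ne0$. Apply 4.3.1 to $\theta^{(\mu)}$. By (9), for all $\mu\in\Gamma_0$ one has

$$S_\mu(wx)=A(x)S_\mu(x),\qquad A(x):=C(wx^{-1})\,C(x^{-1})^{-1}.$$

Expand both sides by (6), using $\sigma_{w',\nu'}(wx)=\sigma_{w^{-1}w',\,w^{-1}\nu'}(x)$. The characters $\mu\mapsto\sigma_{w',\nu'}(x)^\mu$ are linearly independent over $\mathbb K(T)$ on $\Gamma_0$, by 2.2.2. Comparing the coefficients of $\sigma_{1,\nu}(x)^\mu$ gives

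$$\varepsilon(w)\,(wx)^{w\rho-\rho}\,g_{w\nu}(wx)=A(x)\,g_\nu(x).$$

Multiply by $(wy)^{w\nu}=y^\nu$ and sum over $\nu$:

$$\varepsilon(w)\,(wx)^{w\rho-\rho}\,\tau(wy,wx)=A(x)\,\tau(y,x).$$

If $\theta(P)M(\lambda)=0$, then $\tau(\lambda,x)=0$. Hence $\tau(w\lambda,x)=0$. The constant term of this series is $\Psi\theta(w\lambda)$. ∎

### 5.2. Proof of Theorem 1.1.1 (i)

Let $\lambda_0$ be a minimal point of $W\lambda$. It is strongly typical, and $\operatorname{Ann}_ZM(\lambda_0)=\mathfrak m$.

Take $u\in\operatorname{Ann}_{\mathcal F}M(\lambda)$. Let $P:=(\operatorname{ad}U)u$, and let $\theta:P\to\mathcal F$ be the inclusion. The annihilator is ad-stable, so $\theta(P)M(\lambda)=0$. By 5.1.1, $\Psi\theta(\lambda_0)=0$. By 4.2.1 and 4.4.2 (ii), $\theta\in\mathfrak m\mathcal N(P)$. Hence $u\in\mathcal F\mathfrak m$.

Now take $u\in\operatorname{Ann}_{\mathcal U}M(\lambda)$. By 2.7.1, $uK_{-2\mu}\in\operatorname{Ann}_{\mathcal F}M(\lambda)=\mathcal F\mathfrak m$ for some $\mu$. Hence $u\in\mathcal U\mathfrak m$. The opposite inclusions are obvious. ∎

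**5.2.1. Corollary.** *If $\lambda$ is strongly typical, then $\mathcal U\mathfrak m$ is a primitive ideal.*

*Proof.* It suffices to show that $M(\lambda_0)$ is simple. A singular vector of depth $\eta\neq0$ would show that $M(\lambda_0[-\eta])$ has the same central character as $M(\lambda_0)$. By 4.4.1, every element of $R^W$ would then take equal values at these two points. So $\lambda_0[-\eta]\in W\lambda_0$, contradicting minimality. ∎

### 5.3. Proof of Theorem 1.1.1 (ii)

Let $\lambda^\beta=1$, where $\beta$ is isotropic. We claim that all the modules $M(\lambda[k\beta])$, $k\in\mathbb Z$, have the same central character.

Every isotropic root is $W$-conjugate, up to sign, to the odd simple root $\alpha_s$. Since $\mathcal P(Z)\subset R^W$, we may assume for this claim that $\beta=\alpha_s$. Then $K_s^2=y^\beta$ and $(\lambda[k\beta])^\beta=1$. By (1), the vector $f_s\mathbf v\in M(\lambda[k\beta])$ is singular. Its highest weight is $\lambda[(k-1)\beta]$, and the claim follows.

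Choose $\kappa\in\Gamma_0$ with $(\kappa,\beta)\ne0$, and set $V:=V(\kappa)$. The $U$-module $V\otimes M(\lambda)$ is finitely generated and has finite dimensional weight spaces. So its endomorphism algebra is finite dimensional. Hence there is a non-zero polynomial $g$ such that $g(L_V)$ acts on it by zero. The entries of $g(L_V)$ lie in $\mathcal F$ and annihilate $M(\lambda)$.

Suppose that all these entries lie in $\mathcal U\mathfrak m$. Then $g(L_V)$ acts by zero on $V\otimes M(\lambda[k\beta])$ for every $k$. By 2.7, $L_V$ acts on the highest weight line of this module by the scalar

$$q^{-2(\rho,\kappa)}\,\lambda^\kappa\,q^{2k(\beta,\kappa)}.$$

These scalars are pairwise distinct, so $g$ has infinitely many roots. This contradiction shows that $\operatorname{Ann}_{\mathcal F}M(\lambda)\not\subset\mathcal U\mathfrak m$. ∎

## 6. Separation Theorem

In this section $\lambda$ is strongly typical and $\mathfrak m=\operatorname{Ann}_ZM(\lambda)$. For finite dimensional $P$ we identify $\mathcal N(P)_{\mathfrak m}$ with $\operatorname{Hom}_U(P,\mathcal F_{\mathfrak m})$.

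### 6.1.

The following lemma corresponds to the injectivity of the ideal generated by the ghost element in [G].

**6.1.1. Lemma.** *The module $\mathcal F_{\mathfrak m}$ is injective in $\mathrm{Fin}$.*

*Proof.* Let $P'\subset P$ be finite dimensional. By 4.2.1 and 4.4.2, the restriction map $\mathcal N(P)_{\mathfrak m}\to\mathcal N(P')_{\mathfrak m}$ is a map of finitely generated $Z_{\mathfrak m}$-modules. Modulo $\mathfrak m$ it becomes the surjection $(P|_0)^*\to(P'|_0)^*$. By Nakayama's lemma it is surjective.

Every object of $\mathrm{Fin}$ is a union of finite dimensional submodules. So this extension property implies injectivity, by Baer's argument. ∎

### 6.2. Proof of Theorem 1.2.1

We argue as in [G], 4.7. For each simple $V\in\mathrm{Fin}$, choose a $Z_{\mathfrak m}$-basis of $\mathcal N(V)_{\mathfrak m}$. It has $\dim V|_0$ elements. Let $H_0$ be the sum of the images of all these homomorphisms. Then $H_0\cong\bigoplus_VV^{\oplus\dim V|_0}$, and multiplication maps $H_0\otimes Z_{\mathfrak m}$ bijectively onto the socle of $\mathcal F_{\mathfrak m}$.

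By 6.1.1, $\mathcal F_{\mathfrak m}$ contains an injective envelope $H$ of $H_0$. Direct sums of injective objects of $\mathrm{Fin}$ are injective. Hence $H\cong\bigoplus_VE(V)^{\oplus\dim V|_0}$, and $H\otimes Z_{\mathfrak m}$ is injective.

The multiplication map $H\otimes Z_{\mathfrak m}\to\mathcal F_{\mathfrak m}$ is bijective on socles. So it is a monomorphism, and therefore it splits. A complement to its image has zero socle and so is zero. Reducing modulo $\mathfrak m$ gives $H\cong\mathcal F/\mathcal F\mathfrak m$. ∎

**6.2.1. Corollary.** *Let $M(\lambda)$ be simple and strongly typical. The action of $\mathcal F$ identifies $\mathcal F/\mathcal F\mathfrak m$ with the largest ad-submodule of $\operatorname{End}M(\lambda)$ which belongs to $\mathrm{Fin}$.*

*Proof.* The map is injective by 1.1.1. Let $P\in\mathrm{Fin}$ be finite dimensional.

A homomorphism $\Phi:P\to\operatorname{End}M(\lambda)$ is determined by the action of $\Phi(P|_0)$ on the highest weight line. Indeed, if this action is zero, then $\Phi(P)M(\lambda)=U^-\Phi(P)\mathbf v$ is a proper submodule, hence zero. So

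$$\dim\operatorname{Hom}_U(P,\operatorname{End}M(\lambda))\le\dim P|_0 .$$

By 1.2.1 and 4.4.2 (i), $\dim\operatorname{Hom}_U(P,\mathcal F/\mathcal F\mathfrak m)=\dim P|_0$. Thus every $\Phi$ takes values in the image of $\mathcal F$. ∎

## 7. Appendix

Here we prove the interpolation lemma used in 4.2.1 and 4.4.1.

**7.1. Lemma.** *There is $B\in\mathbb K[T\times T]$ such that $B(x,wx)=0$ for $1\ne w\in W$, and $B(x,x)$ is $D_0$ times a monomial.*

*Proof.* Choose a basis $\omega_1,\dots,\omega_l$ of $\Lambda$ consisting of fundamental weights of $\mathfrak g_0$ and of $W$-invariant elements. Let $\chi_j\in\mathbb K[T]^W$ be the orbit sum of $x^{\omega_j}$. Write

$$\chi_j(x)-\chi_j(x')=\sum_kb_{jk}(x,x')\,\bigl(x^{\omega_k}-x'^{\,\omega_k}\bigr),\qquad b_{jk}\in\mathbb K[T\times T],$$

and let $B:=\det(b_{jk})$ be the Bezoutian.

For $x'=wx$ with $w\ne1$, the left-hand sides vanish, while the vector $(x^{\omega_k}-x'^{\,\omega_k})_k$ is not identically zero. So $B(x,wx)=0$.

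On the diagonal, $B$ is the Jacobian of the $\chi_j$. Put $\omega=\sum_j\omega_j$. The function $x^\omega B(x,x)$ is $W$-anti-invariant. Its leading term is $x^\omega$, and its other exponents are lower in the dominance order of $\mathfrak g_0$. No strictly dominant weight is lower than $\omega$. Hence this function equals $\sum_w\operatorname{sn}(w)x^{w\omega}=x^\omega D_0$; compare [St], §8. ∎

We say that a rational function *vanishes at $t$* if it is regular at $t$ with value zero.

**7.2. Lemma.** *Let $\sigma_0,\dots,\sigma_k$ be distinct automorphisms of the variety $T$, let $G_0,\dots,G_k\in\mathbb K(T)$, and let $t\in T$. Assume that:*

*(a) for every $\mu$ in a deep set $\Gamma$, the function $\sum_iG_i(x)\,\sigma_i(x)^\mu$ vanishes at $t$;*

*(b) if $\sigma_i(t)=\sigma_0(t)$, then $\sigma_i=\sigma_0\circ w$ for some $w\in W$.*

*Then $D_0G_0$ vanishes at $t$.*

*Proof.* Let $I$ be the set of $i$ with $\sigma_i(t)\ne\sigma_0(t)$. For $i\in I$ choose $\nu_i\in\Lambda$ with $\sigma_i(t)^{\nu_i}\neq\sigma_0(t)^{\nu_i}$. Set

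$$B'(x,x'):=x'^{\,\mu_0}\,B\bigl(x,\sigma_0^{-1}(x')\bigr)\prod_{i\in I}\bigl(x'^{\,\nu_i}-\sigma_i(x)^{\nu_i}\bigr).$$

By 2.2.2 we can choose $\mu_0$ so that $B'=\sum_{\mu\in\Gamma}b_\mu(x)\,x'^{\,\mu}$ with $b_\mu\in\mathbb K[T]$. By (a), the function

$$\sum_iG_i(x)\,B'(x,\sigma_i(x))=\sum_{\mu\in\Gamma}b_\mu(x)\sum_iG_i(x)\,\sigma_i(x)^\mu$$

vanishes at $t$.

For $i\in I$ one has $B'(x,\sigma_i(x))=0$ by construction. For $0\neq i\notin I$ the same holds by (b) and 7.1. Finally, $B'(x,\sigma_0(x))$ is $D_0$ times a Laurent polynomial which is non-zero at $t$. The assertion follows. ∎
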